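\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}
\newtheorem*{hyp}{Hypothesis}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\rem}[1]{\smallskip\noindent\textit{Remark #1.}}

\begin{document}

\title{Auxiliary information: sharp Gaussian approximation\\ of the raking-ratio empirical process.}
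\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We couple the raking-ratio empirical process with its Gaussian limit, simultaneously for all numbers of iterations and all orders in which finitely many known margins are visited. For a bounded class of functions with uniform $L_2$ covering numbers $O(\eps^{-\nu_0})$, the error is $O(n^{-1/\nu_0})$ if $\nu_0>2$, with no logarithmic factor, and this is optimal. If $\nu_0\le 2$ it is $n^{-1/2}$ up to logarithms. Even without raking, this improves on the exponents $1/(2+5\nu_0)$ and $1/(6+2\nu_0)$ known for general classes. Under bracketing entropy we show that the known logarithmic rate holds uniformly in the iterations and cannot be improved. Distribution functions, raked or not, are approximated at rate $n^{-1/2}$ up to logarithms in every dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

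\subsection{The raking-ratio method}

\head{The algorithm.} Suppose that a sample of size $n$ comes from a law $P$ whose values on a few finite partitions are known. The procedure of Deming and Stephan \cite{DS} picks one partition, rescales the weights of the observations so that its sets receive their true masses, and repeats with another one. Cyclic repetition leads to a relative entropy projection of the empirical measure, see Ireland and Kullback \cite{IK}. Efficient estimation with known marginals was studied by Bickel, Ritov and Wellner \cite{BRW}.

\head{The raked process.} Albertus and Berthet \cite{AB} introduced the empirical process of the measure raked $N$ times, indexed by a bounded class $\F$. Their Theorem 2.1 couples it with a Gaussian process for $N\le N_0$, with $N_0$ fixed. If the uniform covering numbers of $\F$ are $O(\eps^{-\nu_0})$, the error is
\begin{equation}\label{old}
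O\left(n^{-1/(2+5\nu_0)}(\log n)^{(4+5\nu_0)/(4+10\nu_0)}\right),
\end{equation}
and the constants in the proof grow exponentially with $N_0$. For two alternating margins and a single function, Liu, Mehta, Pal and Harchaoui \cite{LMPH} later bounded the quadratic risk with a remainder of order $N^6n^{-3/2}$, up to logarithms.

\head{The classical process.} The rate (\ref{old}) comes from the coupling of Berthet and Mason \cite{BM} for the unraked process. Cattaneo, Masini and Underwood \cite{CMU1,CMU2} obtain the Gaussian rate $n^{-1/(6+2\nu_0)}$ up to logarithms, which is better when $\nu_0>4/3$. These are the best rates we know of under an entropy condition alone. Constructions in the style of Koml\'os, Major and Tusn\'ady \cite{KMT} are faster, but they need a regular law and functions of controlled variation. They give for instance $n^{-1/(2q)}\sqrt{\log n}$ on $\RR^q$, $q\ge2$; see Rio \cite{Rio}, Koltchinskii \cite{Kol}, Cattaneo and Yu \cite{CY}, and Beck \cite{Beck} for a lower bound. The recent Wasserstein bounds of \cite{FSWW,Ruan} control mean square errors in Euclidean norm or along eigenvectors of the covariance, whereas a supremum over $\F$ is needed here.

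\head{Two questions.} What is the best rate that the entropy hypotheses of \cite{AB} allow? And does it survive an unlimited number of iterations?

\subsection{Statistical motivation}

\head{Raking until stabilization.} In practice one stops when the margins fit, and one may always rake the worst margin first. The number of steps and their order then depend on the data. A bound that holds for all schedules at once covers such rules. The rate matters too, since it governs the error made when the law of a Lipschitz statistic is replaced with its Gaussian limit.

\head{Contributions.} We replace (\ref{old}) with $O(n^{-1/\nu_0})$ for $\nu_0>2$, uniformly over all schedules, and we prove a matching lower bound. For $\nu_0\le2$ we reach $n^{-1/2}$ up to a power of $\log n$, which we do not claim to be the best one. For half-planes under an arbitrary law, where $\nu_0=4$, the exponents $1/22$ of \cite{AB,BM} and $1/14$ of \cite{CMU1,CMU2} become $1/4$. Under the bracketing hypothesis we keep the rate of \cite{AB}, make it uniform over schedules, and show that it is optimal.

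\head{Origin of the tools.} Comparing a sum of embedded martingales with a Gaussian martingale is the method of Eldan, Mikulincer and Zhai \cite{EMZ}. We use the Wright--Fisher diffusion as the embedding, and we let the correlation of the two martingales depend on the current error. That error is measured by a regularized maximum of the kind used in discrepancy theory by Pesenti and Vladu \cite{PV}. The main new estimate, Lemma~\ref{core}, bounds the cost of this feedback. Its proof uses the matchings of Chazelle and Welzl \cite{CW}. The resulting rate is the analogue of Matou\v{s}ek's discrepancy bound for VC classes \cite{Mat}. Uniformity over schedules is obtained by perturbing a result of G\"unt\"urk and Thao \cite{GT} on products of orthogonal projections.

\head{Organization of the paper.} Section~\ref{sec:def} defines the raked measures and Section~\ref{sec:main} states the results. Section~\ref{sec:gen} proves the lower bounds and reduces the upper bounds to a coupling of the unraked process, which is built in Section~\ref{sec:coupling}. Two examples are given in the Appendix.

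\subsection{Information from finitely many partitions}\label{sec:def}

\head{Schedules.} Let $X_1,X_2,\dots$ be independent with law $P$ on a measurable space $\mathcal X$. Put $\PP_n=n^{-1}\sum_{i\le n}\delta_{X_i}$ and $\alpha_n=\sqrt n(\PP_n-P)$. Fix finite measurable partitions $\mathcal A_1,\dots,\mathcal A_{k_0}$ whose sets have known positive probabilities. A schedule is a finite word $\jj=(j_1,\dots,j_N)$ with letters in $\{1,\dots,k_0\}$. The set of all schedules, of all lengths $N\ge0$, is denoted by $\J$. Starting from $\PP_n^{\emptyset}=\PP_n$, define
\begin{equation}\label{rake}
\PP_n^{(\jj,j)}(f)=\sum_{A\in\mathcal A_j}\frac{P(A)}{\PP_n^{\jj}(A)}\,\PP_n^{\jj}(f1_A),\qquad \alpha_n^{\jj}=\sqrt n(\PP_n^{\jj}-P).
\end{equation}
If a set of one of the partitions contains no observation, we put $\PP_n^\jj=\PP_n$ for all $\jj$. The processes of \cite{AB} correspond to $k_0=N_0$ and to the words $(1,\dots,N)$, $N\le N_0$.

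\head{Projections.} Let $\mathcal B$ be the common refinement of the partitions. After removing a null set we may assume that $p=\min_{B\in\mathcal B}P(B)>0$. Let $V_j\subset L_2(P)$ be the span of the $1_A$, $A\in\mathcal A_j$, and let $\Pi_j$ be the orthogonal projection onto $V_j$. Write
\[
\phi_j=\Id-\Pi_j,\qquad \phi_\jj=\phi_{j_1}\circ\dots\circ\phi_{j_N}.
\]

\section{Main results}\label{sec:main}

\subsection{The raked empirical and Gaussian processes}

Throughout, $\F$ is a class of measurable functions bounded by $M$. It is pointwise measurable, meaning that its members are pointwise limits of sequences from a fixed countable subclass. We write $\|\cdot\|_\F$ for the supremum norm over $\F$ and $d_Q$ for the $L_2(Q)$ distance. Covering and bracketing numbers are denoted by $N(\cdot)$ and $N_{[\,]}(\cdot)$. The hypotheses are those of \cite{AB}.

\begin{hyp}[VC]
There are $c_0,\nu_0>0$ such that $N(\F,\eps,d_Q)\le c_0\eps^{-\nu_0}$ for all $0<\eps\le1$ and all discrete probability measures $Q$.
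\end{hyp}

\begin{hyp}[BR]
There are $b_0>0$ and $0<r_0<1$ such that $\log N_{[\,]}(\F,\eps,d_P)\le b_0^2\eps^{-2r_0}$ for all $0<\eps\le1$.
\end{hyp}

Let $\GG$ be the $P$-Brownian bridge, that is the centered linear Gaussian process with covariance $P(fg)-P(f)P(g)$, taken with $d_P$-continuous paths on $\F$. The raked bridge of \cite{AB} along $\jj$ is
\[
\GG^\jj(f)=\GG(\phi_\jj f).
\]

\subsection{General properties}

The first result linearizes all schedules at once. Put
\[
\Delta_n=\max_{B\in\mathcal B}\ \sup_{f\in\F\cup\{1\}}|\alpha_n(f1_B)|.
\]

\begin{pro}\label{lin}
There is a constant $C_0$, depending only on $M$, the partitions and $(P(B))_{B\in\mathcal B}$, such that for all $n$
\[
\sup_{\jj\in\J}\sup_{f\in\F}\left|\alpha_n^\jj(f)-\alpha_n(\phi_\jj f)\right|\le C_0\frac{\Delta_n^2}{\sqrt n}.
\]
\end{pro}

\rem{A} For $\F=\{f\}$ the moments $\EE\Delta_n^4$ are bounded. Hence, uniformly over $\jj\in\J$ and $|f|\le M$, the bias of $\PP_n^\jj(f)$ is $O(1/n)$ and its quadratic risk is $\mathrm{Var}(\GG^\jj(f))/n+O(n^{-3/2})$. For fixed $P$ this removes the factor $N^6$ of \cite{LMPH}.

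\smallskip
Our main result is the following.

\begin{thm}\label{main}
Let $\theta>0$. Under (VC) put
\[
v_n=\begin{cases}
n^{-1/\nu_0}&\text{if }\nu_0>2,\\
n^{-1/2}(\log n)^3&\text{if }\nu_0=2,\\
n^{-1/2}(\log n)^2&\text{if }\nu_0<2,
\end{cases}
\]
and under (BR) put $v_n=(\log n)^{-(1-r_0)/(2r_0)}$. There are constants $d_0,n_0$ and a probability space carrying independent variables $X_1,X_2,\dots$ with law $P$ and versions $\GG_n$ of $\GG$ such that, for all $n\ge n_0$,
\begin{equation}\label{eqmain}
\PP\left(\sup_{\jj\in\J}\left\|\alpha_n^\jj-\GG_n^\jj\right\|_\F\ge d_0v_n\right)<\frac1{n^\theta}.
\end{equation}
\end{thm}

\rem{B} The constants depend only on $\theta$, $M$, the entropy constants, the partitions and $(P(B))_{B\in\mathcal B}$. As in \cite{AB}, nothing is asserted about the joint law of the $\GG_n$ for different $n$. If $\varphi$ is $C_1$-Lipschitz for $\|\cdot\|_\F$ and $\varphi(\GG^\jj)$ has a density bounded by $C_2$, then by (\ref{eqmain}) the distribution functions of $\varphi(\alpha_n^\jj)$ and $\varphi(\GG^\jj)$ differ by at most $d_0C_1C_2v_n+n^{-\theta}$. So the Berry--Esseen bounds of \cite{AB} inherit the new rates.

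\smallskip
Some classes do better than their entropy suggests. Let $\gamma_n(\F)$ be the infimum of all $\gamma\ge1$ with the following property: for any $x_1,\dots,x_{2n}\in\mathcal X$ there are vectors $\psi_i$ and $u_f$ in a Euclidean space such that
\[
|\psi_i|\le1,\qquad |u_f|\le\gamma,\qquad f(x_i)=\langle u_f,\psi_i\rangle\qquad(i\le 2n,\ f\in\F).
\]
This is the factorization norm, whose role in discrepancy theory is described in \cite{MNT}.

\begin{thm}\label{fact}
Under (VC), the conclusion of Theorem~\ref{main} also holds with $v_n=\gamma_n(\F)\,n^{-1/2}(\log n)^2$.
\end{thm}

\subsection{The fully raked limit}

Call an infinite word \emph{fair} if every letter occurs in it infinitely often. Let $\Pi$ be the orthogonal projection onto $V=V_1+\dots+V_{k_0}$ and put $\phi_\infty=\Id-\Pi$.

\begin{pro}\label{limit}
There is $c>0$ such that the following holds whenever $\Delta_n\le c\sqrt n$. Along every fair word, $\PP_n^{(j_1,\dots,j_N)}$ converges to the measure $\PP_n^\infty$ that minimizes the relative entropy $d_K(Q\,\|\,\PP_n)$ among the laws $Q$ having all the known margins. Moreover the bound of Proposition~\ref{lin} holds for $\jj=\infty$. Consequently $\J$ may be replaced with $\J\cup\{\infty\}$ in Theorems~\ref{main} and~\ref{fact}, where $\GG^\infty(f)=\GG(f-\Pi f)$.
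\end{pro}

\rem{C} In \cite{AB} the limit $N\to+\infty$ is taken for the Gaussian process only, with two margins and under an ergodicity hypothesis. None of these restrictions is needed here.

\subsection{Optimality of the rates}

\begin{thm}\label{lower}
Let $P$ be uniform on $\{-1,1\}^{\mathbb N}$ and let the partitions depend on finitely many coordinates. For each $\nu_0>2$ (resp.\ $0<r_0<1$) there are a class $\F$ satisfying (VC) (resp.\ (BR)) and a constant $c>0$ such that, for all large $n$ and every coupling of the sample with $\GG$,
\[
\PP\left(\inf_{\jj\in\J}\left\|\alpha_n^\jj-\GG^\jj\right\|_\F\ge cv_n\right)\ge1-\frac1n,
\]
where $v_n$ is the rate of Theorem~\ref{main}.
\end{thm}

\rem{D} For $\nu_0\le2$ the exponent $1/2$ is optimal as well. Indeed, if $f$ takes the values $\pm1$ with equal probabilities, then $\alpha_n(f)$ lies in a lattice of span $2/\sqrt n$ while $\GG(f)$ is standard normal.

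\section{Proofs of general results}\label{sec:gen}

From now on $n$ is large, $L=\log n$ and $\nu=\nu_0$. The letter $C$ denotes constants depending only on the parameters listed in Remark B, and $a\lesssim b$ means $a\le Cb$. Since $\theta$ is arbitrary, it is enough to obtain exceptional probabilities $O(n^{-\theta})$. We write $\preceq$ for the order of symmetric matrices and $a^t$ for a transpose.

Under (VC) or (BR), the maximal inequalities of \cite[Section 2.14]{VW} give $\EE\Delta_n\lesssim1$. The bounded differences inequality then yields
\begin{equation}\label{Delta}
\PP(\Delta_n^2>CL)\le n^{-\theta}.
\end{equation}

\subsection{Raking formulas}

Let $\mathcal E$ be the space of functions that are constant on each $B\in\mathcal B$, with the norm $|\cdot|$ of $L_2(P)$. Note that $\|x\|_\infty\le|x|/\sqrt p$ on $\mathcal E$. Given letters $j_1,j_2,\dots$, let $x_N\in\mathcal E$ be equal to $\PP_n^{(j_1,\dots,j_N)}(B)/P(B)-1$ on $B$. Then
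\begin{equation}\label{x0}
|x_0|\le\frac{\Delta_n}{p\sqrt n}.
\end{equation}
If $\|x_0\|_\infty<1$, then (\ref{rake}) reads $1+x_N=(1+x_{N-1})/(1+\Pi_{j_N}x_{N-1})$, that is
\begin{equation}\label{rec}
x_N=\phi_{j_N}x_{N-1}+e_N,\qquad e_N=-\frac{(\phi_{j_N}x_{N-1})(\Pi_{j_N}x_{N-1})}{1+\Pi_{j_N}x_{N-1}}.
\end{equation}
The raked measure has density $(1+x_N)/(1+x_0)$ with respect to $\PP_n$.

The next lemma is a special case of the main result of \cite{GT}. We include a proof.

\begin{lem}\label{length}
There is $\Lambda\ge1$ such that every sequence $y_N=\phi_{j_N}y_{N-1}$ in $\mathcal E$ satisfies $\sum_{N\ge1}|\Pi_{j_N}y_{N-1}|\le\Lambda|y_0|$.
\end{lem}

\begin{proof}
For a set $I$ of letters, let $\Pi_I$ be the projection onto $V_I=\sum_{j\in I}V_j$. By finite dimension there is $\kappa\ge1$ with $|\Pi_Iy|\le\kappa\max_{j\in I}|\Pi_jy|$ for all $I$ and $y$. We prove the bound for words with letters in $I$, by induction on the size of $I$. Such words fix the component orthogonal to $V_I$ and do not increase the norm of the component in $V_I$. So we may assume that $y_0\in V_I$.

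Let $y\in V_I$ be a unit vector. One of the numbers $|\Pi_jy|$, $j\in I$, is at least $1/\kappa$. Hence there is $\delta\in[(4\kappa)^{-k_0},1/\kappa]$ such that none of them lies in $[\delta/(4\kappa),\delta)$. Let $I'=\{j\in I:|\Pi_jy|<\delta\}$, a proper subset of $I$. Then $|\Pi_{I'}y|\le\delta/4$, so the orbit of $y$ stays within $\delta/2$ of $y$ as long as only letters of $I'$ are used. The first other letter removes an orthogonal component of norm at least $\delta/2$. Thus any word that uses all letters of $I$ contracts $V_I$ by a fixed factor less than one.

Now cut the given word into consecutive minimal blocks that use all letters of $I$, possibly followed by an incomplete block. By induction, each block contributes at most a constant times the norm at its start. These norms decrease geometrically.
\end{proof}

\subsection{Proof of Propositions~\ref{lin} and~\ref{limit}}

\head{Step 1.} Since $\phi_\jj$ is a contraction of $L_2(P)$,
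\begin{equation}\label{phif}
\phi_\jj f-f\in\mathcal E,\qquad\|\phi_\jj f-f\|_\infty\le2M/\sqrt p.
\end{equation}
So the left side in Proposition~\ref{lin} is always $O(\sqrt n)$. By (\ref{x0}) we may therefore assume that $|x_0|\le\sqrt p/(8\Lambda)$. We claim that for all $N$
\begin{equation}\label{sume}
\sum_{l=1}^N|\Pi_{j_l}x_{l-1}|\le2\Lambda|x_0|,\qquad\sum_{l=1}^N|e_l|\le\frac{8\Lambda}{\sqrt p}|x_0|^2\le|x_0|.
\end{equation}
With $e_0=x_0$, formula (\ref{rec}) gives
\begin{equation}\label{duh}
x_l=\sum_{i=0}^l\phi_{j_l}\cdots\phi_{j_{i+1}}e_i.
\end{equation}
Assume (\ref{sume}) for $N-1$. Lemma~\ref{length}, applied to the orbit of each $e_i$ with $i<N$, gives the first inequality for $N$. For $l<N$ we also have $|x_l|\le2|x_0|$, hence $\|x_l\|_\infty\le1/4$. Thus $|e_l|\le4p^{-1/2}|x_0|\,|\Pi_{j_l}x_{l-1}|$ for $1\le l\le N$, which gives the second inequality.

\head{Step 2.} Let $\bar f$ be the projection of $f$ onto $\mathcal E$. The $\phi_j$ are self-adjoint, so
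\[
\alpha_n^\jj(\bar f)-\alpha_n(\phi_\jj\bar f)=\sqrt n\,P\left(\bar f\,(x_N-\phi_{j_N}\cdots\phi_{j_1}x_0)\right).
\]
This is $O(\sqrt n|x_0|^2)$ by (\ref{sume}) and (\ref{duh}). The function $g=f-\bar f$ satisfies $\phi_\jj g=g$ and $P(g1_B)=0$. Hence
\[
\alpha_n^\jj(g)-\alpha_n(\phi_\jj g)=\sum_{B\in\mathcal B}\frac{x_N-x_0}{1+x_0}\Big|_B\ \alpha_n(g1_B)=O(|x_0|\Delta_n).
\]
Together with (\ref{x0}), this proves Proposition~\ref{lin}.

\head{Step 3.} Take $c=p^{3/2}/(8\Lambda)$ and a fair word. By (\ref{rec}) and (\ref{sume}), $x_N$ converges. Since $\Pi_{j_N}x_N=0$, the limiting measure $\PP_n^\infty$ has all the margins. The functions $\log((1+x_N)/(1+x_0))$ belong to $V$, and so does their limit $v$. If $Q\ll\PP_n$ has all the margins, then $Q(v)=\PP_n^\infty(v)$ and therefore
\[
d_K(Q\,\|\,\PP_n)=d_K(Q\,\|\,\PP_n^\infty)+d_K(\PP_n^\infty\|\,\PP_n).
\]
This identifies $\PP_n^\infty$. Likewise, the sequence $y_N$ of Lemma~\ref{length} converges to a point of $V^\perp\cap(y_0+V)$, which must be $\phi_\infty y_0$. Taking adjoints on $\mathcal E$ shows that $\phi_{j_1}\cdots\phi_{j_N}f\to\phi_\infty f$ uniformly on $\mathcal X$. So Proposition~\ref{lin} and (\ref{phif}) pass to the limit. They are the only facts on raking used in the next subsection, and $\PP(\Delta_n>c\sqrt n)\le n^{-\theta}$ by (\ref{Delta}). This gives the last assertion. \qed

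\subsection{Proof of Theorems~\ref{main} and~\ref{fact}}

\head{Step 1.} Let $\F^+$ consist of the functions $\pm f$, $f\in\F$, and $\pm1_B$, $B\in\mathcal B$. It satisfies the same entropy hypothesis as $\F$, with the same exponent. Appending $(1_B(x_i))_B$ to $\psi_i$ shows that $\gamma_n(\F^+)\le\sqrt2\gamma_n(\F)$. By Proposition~\ref{lin} and (\ref{phif}), any coupling satisfies
\[
\sup_{\jj}\|\alpha_n^\jj-\GG_n^\jj\|_\F\lesssim\|\alpha_n-\GG_n\|_{\F^+}+\Delta_n^2/\sqrt n.
\]
By (\ref{Delta}) the last term is $O(v_n)$ with the required probability. So only the unraked process remains to be coupled.

Under (BR), Proposition 2 of \cite{BM}, in the form of Theorem 2.1 of \cite{AB} with $N_0=0$, gives a coupling with $\PP(\|\alpha_n-\GG_n\|_{\F^+}>Cv_n)\le n^{-\theta}$. Under (VC) we rescale $\F^+$ and apply the following result, proved in Section~\ref{sec:coupling}.

\begin{pro}\label{plain}
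Let $\F=-\F$ be bounded by $1$ and satisfy (VC). Let either (i) $v_n=\gamma_n(\F)L^2/\sqrt n$, or (ii) $\nu>2$ and $v_n=n^{-1/\nu}$. Then the sequences $X_n$ and $\GG_n$ can be constructed so that $\PP(\|\alpha_n-\GG_n\|_\F>Cv_n)\le Cn^{-\theta}$ for all large $n$.
\end{pro}

\head{Step 2.} It remains to check that $\gamma_n(\F)\lesssim1$ if $\nu<2$ and $\gamma_n(\F)\lesssim L$ if $\nu=2$. Restrict $\F$ to $m=2n$ points and view it as a subset of $\RR^m$. Let $Q$ be a probability on $\{1,\dots,m\}$ and let $Q'$ be the average of $Q$ and the uniform law. Take $2^{-j}$-nets for $d_{Q'}$, for $0\le j\le J=\lceil\log_4m\rceil$. Chaining gives $f=\sum_{j\le J}g_j+h$, where $\sum_ih(i)^2\le2$ and $g_j$ belongs to a set $G_j$ of $O(2^{j\nu})$ vectors with $Q(g^2)\lesssim4^{-j}$. Put $s_j=2^{j(\nu/2-1)}$ and $S=\sum_{j\le J}s_j$. By the Cauchy--Schwarz inequality,
\[
ff^t\preceq\Gamma=4\,\Id+2S\sum_{j\le J}s_j^{-1}\sum_{g\in G_j}gg^t,\qquad\text{and}\qquad\sum_iQ(i)\Gamma_{ii}\lesssim S^2.
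\]
The matrices that dominate every $ff^t$ form a convex set. By the minimax theorem, one of them satisfies $\max_i\Gamma_{ii}\lesssim S^2$. Each $f$ is then $\Gamma^{1/2}u$ with $|u|\le1$, and the rows of $\Gamma^{1/2}$ have norm $O(S)$. Hence $\gamma_n(\F)\lesssim S$, as required. \qed

\subsection{Proof of Theorem~\ref{lower}}

Enumerate the nonconstant Walsh functions $w_1,w_2,\dots$ so that those with $2^{m-1}\le k<2^m$ are the products of coordinates whose largest index is $m$. Let $\F=\{a_kw_k:k\ge1\}$, with $a_k=k^{-1/\nu}$ in the first case and $a_k=(1+\log k)^{-1/(2r_0)}$ in the second. All functions with $a_k<\eps/3$ lie in the bracket $[-\eps/3,\eps/3]$. Counting the others proves (VC), resp.\ (BR).

Let $K=2^m\ge n$ and $I=\{K/2,\dots,K-1\}$. For large $n$ and $k\in I$, the function $w_k$ is orthogonal to $\mathcal E$, so $\phi_\jj w_k=w_k$. By Proposition~\ref{lin} and (\ref{Delta}), with probability at least $1-n^{-2}$,
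\[
\inf_\jj\|\alpha_n^\jj-\GG^\jj\|_\F\ge a_K\xi-\frac{CL}{\sqrt n},\qquad\xi=\max_{k\in I}|\alpha_n(w_k)-\GG(w_k)|.
\]
The vector $(\alpha_n(w_k))_{k\in I}$ depends only on the counts of the sample in $K$ cells. It therefore takes at most $\min(4^K,K^n)$ values. The $\GG(w_k)$ are independent copies of a standard normal variable $g$. A union bound over these values gives, for every coupling,
\[
\PP(\xi\le\delta)\le\min(4^K,K^n)\,\PP(|g|\le\delta)^{K/2}.
\]
In the first case take $n\le K<2n$ and $\delta=1/64$. The bound is at most $2^{-K}$. In the second case take $n^2\le K<2n^2$ and $\delta=\sqrt L$. Then $\PP(|g|>\delta)\ge n^{-2/3}$ and the bound is at most $(2n^2)^n\exp(-n^{4/3}/2)$. In both cases $a_K\delta$ is of order $v_n$ and $L/\sqrt n=o(v_n)$. \qed

\section{Proofs concerning the Gaussian coupling}\label{sec:coupling}

In this section $|\cdot|$ is the Euclidean norm, $\eps_1,\eps_2,\dots$ are independent uniform signs, and $\|\xi\|_L=(\EE|\xi|^L)^{1/L}$. We use three standard facts. Markov's inequality gives $\PP(|\xi|>e^\theta\|\xi\|_L)\le n^{-\theta}$. The $\|\cdot\|_L$ norm of a maximum of $n^{O(1)}$ variables is at most a constant times the largest of their norms. Finally, a sum $\xi$ of independent variables with values in $[0,b]$ satisfies
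\begin{equation}\label{mom}
\|\xi\|_L\lesssim\EE\xi+bL.
\end{equation}

\subsection{An adaptive martingale embedding}

Here $P$ is a law on a finite set $\mathcal S$. Functions and signed measures are vectors of $\RR^{\mathcal S}$, whose canonical basis is $(\delta_x)$. For a symmetric matrix $H$ and $W\succeq0$ put
\[
[H]_W=\max\{\tr(W'H):0\preceq W'\preceq W\}.
\]
This quantity is convex and subadditive in $H$. If $W=\Gamma\Gamma^t$, it equals $\tr(\Gamma^tH\Gamma)_+$, the sum of the positive eigenvalues of $\Gamma^tH\Gamma$. For $A,B\succeq0$ let
\[
b(W;A,B)=\min_{U\text{ orthogonal}}\tr\left(W(A^{1/2}-B^{1/2}U)(A^{1/2}-B^{1/2}U)^t\right).
\]
This is a weighted squared Bures distance. The basis used in the next proof is that of Fuchs and Caves \cite{FC}.

\begin{lem}\label{bures}
We have
\[
b(W;A,B)\le2\int_0^1\Big([A-B-s(A+B)]_W+[B-A-s(A+B)]_W\Big)ds.
\]
\end{lem}

\begin{proof}
By continuity assume that $W,A,B$ are invertible. Put $\tilde A=W^{1/2}AW^{1/2}$ and $\tilde B=W^{1/2}BW^{1/2}$. Let $\Theta$ be the positive definite solution of $\Theta\tilde A\Theta=\tilde B$. The matrix $U=B^{-1/2}W^{-1/2}\Theta W^{1/2}A^{1/2}$ is orthogonal, and it gives $b\le\tr((\Id-\Theta)\tilde A(\Id-\Theta))$. Let $a_l,b_l$ be the diagonal entries of $\tilde A,\tilde B$ in an orthonormal eigenbasis of $\Theta$. The eigenvalues of $\Theta$ are then $\sqrt{b_l/a_l}$, so
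\[
b\le\sum_l(\sqrt{a_l}-\sqrt{b_l})^2\le\sum_l\frac{(a_l-b_l)^2}{a_l+b_l}=2\sum_l\int_0^1\big(|a_l-b_l|-s(a_l+b_l)\big)_+ds.
\]
Conclude with the inequality $\sum_l(H_{ll})_+\le\tr H_+$.
\end{proof}

For a probability vector $q$ let $\Sigma(q)=\mathrm{diag}(q)-qq^t$. The Wright--Fisher diffusion started at $P$ is a continuous martingale $q_t$ in the simplex with bracket $\Sigma(q_t)dt$, see \cite[Chapters 8 and 10]{EK}. It\^o's formula gives $\EE\Sigma(q_t)=e^{-t}\Sigma(P)$. Take independent copies $q^1,\dots,q^n$ and put
\[
A_t=\sum_{i=1}^n\Sigma(q^i_t),\qquad B_t=\EE A_t=ne^{-t}\Sigma(P).
\]
Let $\mathcal Y=\{(\delta_x-\delta_{x'})/\sqrt2:x,x'\in\mathcal S\}$. Given a bounded set $\W'$ of positive semidefinite matrices and $y\in\mathcal Y^n$, define
\begin{equation}\label{R}
R(y,\eps)=\sup_{W\in\W'}\int_0^1\Big[\sum_{i=1}^n(\eps_i-s)y_iy_i^t\Big]_Wds.
\end{equation}
Let $r(m)$ be the maximum of $\|R(y,\eps)\|_L$ over the deterministic $y$ with at most $m$ nonzero terms.

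\begin{lem}\label{embed}
Let $\Phi$ be convex and $C^2$ on $\RR^{\mathcal S}$, and let $\lambda,T>0$. Let $\W',\W''$ be bounded sets of positive semidefinite matrices. Assume that for each $z$ there are $W'\in\W'$ and $W''\in\W''$ with
\[
W(z):=\nabla^2\Phi(z)+\lambda\nabla\Phi(z)\nabla\Phi(z)^t\preceq W'+W''.
\]
Then one can couple a sample $X_1,\dots,X_n$ from $P$ with $\zeta\sim\mathcal N(0,n\Sigma(P))$ so that $\sum_i(\delta_{X_i}-P)-\zeta=Z+Z'$, where $\EE\langle f,Z'\rangle^2\le2ne^{-T}P(f^2)$ for all $f$ and, with probability at least $1-3n^{-\theta}$,
\[
\Phi(Z)\le\Phi(0)+1+\frac{\theta L}\lambda+C\int_0^T\Big(\|r(m_t)\|_L+\Big\|\sup_{W\in\W''}\tr W(A_t+B_t)\Big\|_L\Big)dt.
\]
Here $m_t$ is binomial with parameters $n$ and $e^{-t}$, and $C$ depends only on $\theta$.
\end{lem}

\begin{proof}
\textbf{(i) Construction.} On an extension of the space there is a standard Brownian motion $\beta$ such that $\sum_i(q_t^i-P)=\int_0^tA_u^{1/2}d\beta_u$. Fix a mesh $\eta>0$ and write $\underline t=\eta\lfloor t/\eta\rfloor$. Define, interval after interval,
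\[
Z_t=\int_0^tE_u\,d\beta_u,\qquad E_t=A_t^{1/2}-B_t^{1/2}U_t,
\]
where $U_t$ is a Borel choice of minimizer for $b(W(Z_{\underline t});A_t,B_t)$. By L\'evy's theorem $\int U\,d\beta$ is a Brownian motion. Since $B_t$ is deterministic, $\int_0^TB_t^{1/2}U_td\beta_t$ has law $\mathcal N(0,n(1-e^{-T})\Sigma(P))$. Add an independent $\mathcal N(0,B_T)$ vector to it to obtain $\zeta$. Given all this, draw the $X_i$ independently from the $q_T^i$. They are independent with law $P$. With $Z=Z_T$, the remainder $Z'$ is centered with covariance $2B_T$.

\textbf{(ii) Evolution of $\Phi$.} By the exponential martingale inequality, with probability at least $1-n^{-\theta}$,
\[
\int_0^T\langle\nabla\Phi(Z_t),dZ_t\rangle\le\frac{\theta L}\lambda+\frac\lambda2\int_0^T|E_t^t\nabla\Phi(Z_t)|^2dt.
\]
On this event It\^o's formula gives
\[
\Phi(Z_T)\le\Phi(0)+\frac{\theta L}\lambda+\frac12\int_0^T\tr(W(Z_t)E_tE_t^t)dt.
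\]
The matrices $E_t$ are bounded by a deterministic constant that does not depend on $\eta$. So the laws of $(Z_t)_{t\le T}$ are tight in the space of continuous paths as $\eta$ varies. Since $W$ is continuous, we can choose $\eta$ so small that replacing $W(Z_t)$ with $W(Z_{\underline t})$ changes the integral by at most $1$, with probability at least $1-n^{-\theta}$. The new integrand is $b(W(Z_{\underline t});A_t,B_t)$.

For any orthogonal $U$, the matrix $E=A^{1/2}-B^{1/2}U$ satisfies $EE^t\preceq2(A+B)$. Using the minimizer for $W'$, we see that the new integrand is at most
\[
\Psi(A_t,B_t)+2\sup_{W\in\W''}\tr W(A_t+B_t),
\]
where $\Psi(A,B)$ is the supremum over $W\in\W'$ of the right side in Lemma~\ref{bures}.

\textbf{(iii) Symmetrization.} Fix $t$. Given the diffusions, draw $x_i,x_i'$ independently from $q_t^i$ and put $y_i=(\delta_{x_i}-\delta_{x'_i})/\sqrt2$. The conditional mean of $y_iy_i^t$ is $\Sigma(q_t^i)$. Unconditionally the $y_i$ are independent, and $\PP(y_i\ne0)=\tr\EE\Sigma(q_t^i)\le e^{-t}$. Let $y'$ be a copy of $y$ independent of everything else. Since $\Psi$ is jointly convex,
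\[
\|\Psi(A_t,B_t)\|_L\le\Big\|\Psi\Big(\sum_iy_iy_i^t,\sum_iy_i'y_i'^t\Big)\Big\|_L.
\]
Exchanging $y_i$ and $y_i'$ whenever $\eps_i=-1$ preserves the law. The two matrices in Lemma~\ref{bures} then become $\sum_i(\pm\eps_i-s)y_iy_i^t+\sum_i(\mp\eps_i-s)y_i'y_i'^t$. By subadditivity, $\|\Psi(A_t,B_t)\|_L\le8\|R(y,\eps)\|_L\le8\|r(m_t)\|_L$. Minkowski's inequality in $t$ and Markov's inequality complete the proof.
\end{proof}

\subsection{A bound uniform in the weights}

The matrix $W(Z_t)$ depends on the diffusions, which is why (\ref{R}) contains a supremum. We now bound it without logarithmic loss in the main term. Let $\nu>2$ and
\[
\tau=\frac12-\frac1\nu.
\]
Let $d_*$ be the least power of two with $d_*\ge L^{1/\tau}$. Thus $d_*\ge d_*^{2\tau}\ge L^2$. Let $m$ be a power of two in $[d_*,2n]$, let $\mathcal D$ be the set of powers of two in $[d_*,m]$, and put $\ell_d=\log(em/d)$.

Let $\mathcal H=-\mathcal H$ be a finite subset of $[-2,2]^m$ with $N(\mathcal H,\eps,d_Q)\le C\eps^{-\nu}$ for all $\eps\le 1$ and all laws $Q$ on $\{1,\dots,m\}$. Let $K=\conv\mathcal H$, with gauge $\|\cdot\|_K$. For $d\in\mathcal D$ define two norms on $\RR^m$,
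\begin{align*}
|a|_{(d)}&=\inf\{|a'|+\sqrt d\,\|a''\|_\infty:a=a'+a''\},\\
\|a\|_{[d]}&=\inf\{d^{-1/\nu}\|a'\|_K+|a''|_{(d)}:a=a'+a''\}.
\end{align*}
The definitions give $|a|_{(m)}=|a|$, $|a|_{(2d)}\le\sqrt2|a|_{(d)}$ and
\begin{equation}\label{norms}
|a|_{(d)}\le2d\|a\|_{[d]},\qquad \frac{|a|}{2m}\le\|a\|_{[d]}\le|a|.
\end{equation}
Suppose that each coordinate of a random vector $a$ satisfies $\PP(|a_i|>t)\le2\exp(-t^2/2\sigma^2)$. Truncating the coordinates at $\sigma\sqrt{2\ell_d}$ shows that
\begin{equation}\label{subg}
\EE|a|_{(d)}^2\lesssim\sigma^2d\ell_d.
\end{equation}

\head{Step 1.} We start with the reweighting argument of \cite{CW}.

\begin{lem}\label{match}
If $k\ge d_*$, any list of $2k$ elements of $\mathcal H$ can be split into $k$ pairs $(h,h')$ such that $\max_i\sum_{\mathrm{pairs}}(h(i)-h'(i))^2\lesssim k^{2\tau}$.
\end{lem}

\begin{proof}
Choose the pairs one at a time. Give the coordinate $i$ the weight $\exp(\sum(h(i)-h'(i))^2/16)$, where the sum is over the pairs already chosen. Let $Q$ be proportional to these weights. If $l\ge2$ elements remain, two of them are at $d_Q$-distance $O(l^{-1/\nu})$, and we pair them. Since $e^u\le1+2u$ on $[0,1]$, the total weight is multiplied by at most $1+Cl^{-2/\nu}$. At the end its logarithm is at most $\log m+Ck^{1-2/\nu}\lesssim k^{2\tau}$.
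\end{proof}

\head{Step 2.} The matchings give the entropy of $K$ and a decomposition of Gaussian combinations. Part (a) combines halving, as in \cite{Mat}, with the use of Maurey's sampling along a chain, as in \cite{BP}.

\begin{lem}\label{hull}
Let $d\in\mathcal D$.

(a) The unit ball of $\|\cdot\|_{[d]}$ is covered by $\exp(Cd\ell_d)$ balls of radius $C\sqrt{\ell_d}$ for $|\cdot|_{(d)}$.

(b) Let $h_l\in\mathcal H$ and let $(c_l)$ be a finite centered Gaussian vector with covariance $\preceq\mathrm{diag}(\sigma_l^2)$. Then $\EE\|\sum_lc_lh_l\|_{[d]}^2\lesssim d^{2\tau}\ell_d\sum_l\sigma_l^2$.
\end{lem}

\begin{proof}
\textbf{(a)} It suffices to cover $K$ by that many balls of radius $Cd^{-1/\nu}\sqrt{\ell_d}$. For $0\le j\le\log_2d$, let $\mathcal H_j\subset\mathcal H$ be a Euclidean net of radius $2^{-j}d^\tau$ with $O(2^{j\nu}d(m/d)^{\nu/2})$ points. For $j\ge1$, let $G_j$ be the set of differences between a point of $\mathcal H_j$ and a fixed nearest point of $\mathcal H_{j-1}$. Every point of $K$ is within Euclidean distance $d^{\tau-1}\le d^{-1/\nu}$ of $\conv\mathcal H_0+\sum_{j\ge1}\conv G_j$.

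By random sampling, each point of $\conv G_j$ is within $2^{1-j}d^\tau/\sqrt{d_j}$ of an average of $d_j=2^{-j}d$ elements of $G_j$. These errors sum to $O(d^{-1/\nu})$. The logarithm of the number of such averages is at most $d_j\log(e(1+\#G_j/d_j))\lesssim d_j(j+\ell_d)$, and these bounds sum to $O(d\ell_d)$.

A point of $\conv\mathcal H_0$ is arbitrarily close to the average of a list from $\mathcal H_0$ whose length is a large power of two. Given a list of length $2k$ with $k\ge d$, pair it by Lemma~\ref{match} and keep one element of each pair at random. The average changes by $(2k)^{-1}\sum\pm(h-h')$. By Hoeffding's inequality and (\ref{subg}), some choice makes this change $O(k^{\tau-1}\sqrt{d\ell_d})$ in $|\cdot|_{(d)}$. Repeat until $d$ elements remain. The total change is $O(d^{-1/\nu}\sqrt{\ell_d})$, and there are at most $\exp(Cd\ell_d)$ averages of $d$ elements of $\mathcal H_0$.

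\textbf{(b)} We may assume that $\sum\sigma_l^2=1$ and that all $\sigma_l$ are positive. Let $k_1\ge d$ be a power of two exceeding the number of terms. Split $c_lh_l$ into $\lceil k_1\sigma_l^2\rceil$ equal terms, and add terms with zero coefficient to reach $2k_1$ terms. By the Cauchy--Schwarz inequality, the new coefficient vector has covariance $\preceq\Id/k_1$.

Suppose that we have $2k$ terms, $k\ge d$, whose coefficients have covariance $\preceq\Id/k$. Pair the functions by Lemma~\ref{match} and write
\[
ch+c'h'=(c+c')h+c'(h'-h).
\]
The $k$ coefficients $c+c'$ have covariance $\preceq2\,\Id/k$, so the operation can be repeated. The discarded vector $\sum c'(h'-h)$ has Gaussian coordinates of variance $O(k^{2\tau-1})=O(k^{-2/\nu})$. Stop when $d$ terms remain. By (\ref{subg}) and Minkowski's inequality, the sum $a''$ of all discarded vectors satisfies $\EE|a''|_{(d)}^2\lesssim d^{2\tau}\ell_d$. The remaining sum $a'$ has $d$ coefficients of variance at most $2/d$, so $d^{-2/\nu}\EE\|a'\|_K^2\le2d^{2\tau}$.
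\end{proof}

\head{Step 3.} We next chain the squares. Large and small coordinates are treated separately, as is usual for product processes \cite{Men}. Put
\[
\|a\|_*=d_*^2\|a\|_{[d_*]}+\sum_{d\in\mathcal D}\ell_d\|a\|_{[d]}.
\]

\begin{lem}\label{chain}
With probability at least $1-e^{-L^2}$ we have $\sum_i\eps_ia_i^2\le C|a|\,\|a\|_*$ for all $a\in\RR^m$.
\end{lem}

\begin{proof}
By homogeneity let $|a|=1$. Let $b_d$ be the least number $2^j$, $j\in\mathbb Z$, with $b_d\ge\|a\|_{[d]}$. Divide the sphere into classes according to the sequence $(b_d)_{d\in\mathcal D}$. By (\ref{norms}) there are at most $\exp(CL\log L)\le e^{d_*}$ classes. By Lemma~\ref{hull}(a), each class has a net of radius $Cb_d\sqrt{\ell_d}$ for $|\cdot|_{(d)}$, with at most $\exp(Cd\ell_d)$ points, all belonging to the class. Let $a^{d}$ be a net point nearest to $a$, and put $a^{d_*/2}=0$. With coordinatewise products,
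\[
a\cdot a=(a+a^m)\cdot(a-a^m)+\sum_{d\in\mathcal D}(a^d+a^{d/2})\cdot(a^d-a^{d/2}).
\]
The first term contributes at most $2|a-a^m|\lesssim b_m$ to $\sum_i\eps_ia_i^2$.

Fix $u,v\in\RR^m$ and $t\ge d$. Decompose $v=v'+v''$ optimally for $|v|_{(d)}$. The Cauchy--Schwarz inequality for $v'$ and Hoeffding's inequality for $v''$ give
\[
\PP\Big(\sum_i\eps_iu_iv_i>\sqrt{2t/d}\,|u|\,|v|_{(d)}\Big)\le e^{-t}.
\]
Apply this with $t=C'd\ell_d$ to all possible $u=a^d+a^{d/2}$ and $v=a^d-a^{d/2}$, in all classes. For $C'$ large, the total exceptional probability is at most $e^{d_*}\sum_{d\in\mathcal D}e^{-3d}\le e^{-L^2}$.

We always have $|u|\le2$. For $d>d_*$ we have $|v|_{(d)}\lesssim b_d\sqrt{\ell_d}+b_{d/2}\sqrt{\ell_{d/2}}$, so this level contributes $O(\ell_db_d+\ell_{d/2}b_{d/2})$. For $d=d_*$, (\ref{norms}) gives $|v|_{(d_*)}\le2d_*b_{d_*}$, and the contribution is $O(d_*^2b_{d_*})$. Since $b_d\le2\|a\|_{[d]}$, the lemma follows.
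\end{proof}

\head{Step 4.} Call a finite sequence $(\sigma_l)_{l\ge1}$ of nonnegative numbers \emph{admissible} if
\begin{equation}\label{adm}
\sum_{l\ge d}\sigma_l^2\le d^{-\tau}\qquad\text{for all integers }1\le d\le2n.
\end{equation}
The Cauchy--Schwarz inequality on dyadic blocks then gives $\sum_{l<d}\sigma_l\lesssim d^{(1-\tau)/2}$ in the same range.

\begin{lem}\label{core}
On the event of Lemma~\ref{chain}, the following holds for all admissible $(\sigma_l)$, all $h_1\in K$ and all $h_2,h_3,\ldots\in\mathcal H$. If $Y_i=(\sigma_lh_l(i))_l$ and $H_s=\sum_{i\le m}(\eps_i-s)Y_iY_i^t$, then
\[
\int_0^1\tr(H_s)_+\,ds\lesssim m^\tau+L^C.
\]
\end{lem}

\begin{proof}
Fix $s\in(0,1]$ and let $k$ be the least element of $\mathcal D$ with $k\ge sm$. We treat the $2k$ largest eigenvalues of $H_s$ and the others separately.

\textbf{(i)} Let $\Xi$ be any orthogonal projection of rank at most $2k$. With the signs kept fixed, let $u\sim\mathcal N(0,\Xi)$ and $a=\sum_lu_l\sigma_lh_l$, so that $a_i=\langle u,Y_i\rangle$. By Lemma~\ref{chain},
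\[
\tr(\Xi H_s)=\EE_u\sum_i(\eps_i-s)a_i^2\le\EE_u\left(C|a|\,\|a\|_*-s|a|^2\right)\lesssim\frac{\EE_u\|a\|_*^2}s.
\]
Let $d\in\mathcal D$. The part of $a$ with $l<d$ has mean square gauge $O(d^{1-\tau})$, and $d^{-2/\nu}d^{1-\tau}=d^\tau$. Lemma~\ref{hull}(b) and (\ref{adm}) apply to the part with $l\ge d$. Together they give
\[
\EE_u\|a\|_{[d]}^2\lesssim d^\tau\ell_d.
\]
For $d>k$ we use the rank instead. We have $\|a\|_K\le\sum_{l<k}\sigma_l|u_l|+k^{-\tau/2}|u|$ and $\EE|u|^2\le2k$. Hence
\[
\EE_u\|a\|_{[d]}^2\lesssim d^{-2/\nu}k^{1-\tau}=k^\tau(k/d)^{2/\nu}.
\]
Summing over $d$ by Minkowski's inequality yields $\EE_u\|a\|_*^2\lesssim k^\tau\ell_k^3+L^C$. So the positive parts of the $2k$ largest eigenvalues have sum $O((k^\tau\ell_k^3+L^C)/s)$.

\textbf{(ii)} Let $Y$ be the matrix with rows $\sigma_lh_l$. Since $H_s\preceq YY^t$, the positive parts of the other eigenvalues have sum at most $\sum_{l>2k}\lambda_l(YY^t)$, with eigenvalues in decreasing order. This is the squared Frobenius distance from $Y$ to the matrices of rank at most $2k$. Keep the rows $l<k$. In the other rows, replace $h_l$ with a nearest point in a Euclidean net of $\mathcal H$ with at most $k$ points and radius $C\sqrt m\,k^{-1/\nu}$. The squared distance is thus $O(k^{-\tau}mk^{-2/\nu})=O(k^\tau m/k)=O(k^\tau/s)$.

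\textbf{(iii)} Either $k=d_*$ or $sm\le k<2sm$. We have therefore shown that
\[
\tr(H_s)_+\lesssim\frac{(sm)^\tau\log^3(e/s)+L^C}s.
\]
Integrate this over $[1/m,1]$. For $s<1/m$ use $\tr(H_s)_+\le\sum_i|Y_i|^2\le4m$.
\end{proof}

\subsection{Proof of Proposition~\ref{plain}}

\head{Step 1.} We reduce the problem to a finite space. By the law of large numbers, (VC) extends to $d_P$ up to constants. The moment bound for VC-type classes with Talagrand's inequality, and Dudley's bound with Borell's inequality (see \cite[Chapters 2 and 3]{GN}), give the following. For $1/n\le\delta\le1$ and any coupling, with probability at least $1-n^{-\theta}$,
\begin{equation}\label{osc}
\sup_{f,g\in\F,\ d_P(f,g)<2\delta}\big(|\alpha_n(f-g)|+|\GG_n(f-g)|\big)\lesssim\delta\sqrt L+\frac L{\sqrt n}.
\end{equation}
In case (i) let $\delta=1/n$, $J=0$, and let $\F_0\subset\F$ be a $\delta$-net for $d_P$ of size $O(n^\nu)$. In case (ii) let $J=\lceil\log_4L\rceil$ and $\delta=2^{-J}n^{-1/\nu}$. For $0\le j\le J$ let $\F_j\subset\F$ be a $2^{-j}n^{-1/\nu}$-net of size $O(2^{j\nu}n)$, with a nearest point map $\pi_j$. In both cases the right side of (\ref{osc}) is $O(v_n)$, so it is enough to control $\|\alpha_n-\GG_n\|_{\F_J}$. The set $\F'=\bigcup_j(\F_j\cup-\F_j)$ has $O(n^\nu)$ elements.

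Partition $\mathcal X$ into finitely many measurable sets on which every $f\in\F'$ oscillates by at most $1/n$. Choose one point in each set of positive probability. These points form a finite space $\mathcal S$, which carries the image of $P$, still denoted by $P$. Steps 2 to 4 construct on $\mathcal S$ a coupling such that
\begin{equation}\label{goal}
\max_{f\in\F_J}\Big|\Big\langle f,\sum_i(\delta_{X_i}-P)-\zeta\Big\rangle\Big|\lesssim\sqrt n\,v_n
\end{equation}
with probability $1-O(n^{-\theta})$.

This is sufficient. Start from the sequence $(X_i)$ on $\mathcal X$. For each $n$, use an independent uniform variable to draw $\zeta$ from its conditional law given the images of $X_1,\dots,X_n$ in $\mathcal S$. Let $\GG_n'$ be an independent bridge and let $\bar f$ be the conditional expectation of $f$ given the partition. Then
\[
\GG_n(f)=\GG_n'(f-\bar f)+\langle\bar f,\zeta\rangle/\sqrt n
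\]
is a version of $\GG$. Replacing $f\in\F'$ with the step function given by its values on $\mathcal S$ changes $\alpha_n(f)$ by at most $2/\sqrt n$. It changes $\GG_n(f)$ by a centered Gaussian variable of variance at most $n^{-2}$. By a union bound over $\F'$, these changes are $O(v_n)$ with the required probability.

We obtain (\ref{goal}) from Lemma~\ref{embed} with $T=(\nu+\theta+1)L$. Chebyshev's inequality gives $\max_{f\in\F'}|\langle f,Z'\rangle|\le1$ with probability $1-O(n^{-\theta})$, so only $Z$ has to be bounded.

\head{Step 2.} Consider case (i) and write $\gamma=\gamma_n(\F)$. Take
\[
\lambda=\frac1{\gamma L},\qquad\Phi(z)=\frac1\lambda\log\sum_{f\in\F'}e^{\lambda\langle f,z\rangle}.
\]
Then $\Phi(z)\ge\max_{\F'}|\langle f,z\rangle|$ and $\Phi(0)\lesssim L/\lambda$. Moreover $W(z)=\lambda\sum_fw_fff^t$ for a probability vector $w$. Let $\W'$ be the set of all matrices of this form and let $\W''=\{0\}$.

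Given $y\in\mathcal Y^n$, the definition of $\gamma$ provides vectors of $\RR^n$ with $\langle f,y_i\rangle=\langle u_f,\psi_i\rangle$, $|\psi_i|\le1$ and $|u_f|\le2\gamma$. Put $M_i=\psi_i\psi_i^t$ and let $\xi_s$ be the positive part of the largest eigenvalue of $\sum_i(\eps_i-s)M_i$. Then $R(y,\eps)\le4\lambda\gamma^2\int_0^1\xi_sds$. The matrix Laplace transform method \cite{Tropp} gives, for symmetric $n\times n$ matrices $M_i$ and real $u$,
\[
\EE\tr\exp\Big(u\sum_i\eps_iM_i-\frac{u^2}2\sum_iM_i^2\Big)\le n.
\]
Take $u=2s$ and use $M_i^2\preceq M_i$. We get $\PP(\xi_s>x)\le ne^{-2sx}$ for $x>0$, hence $\|\xi_s\|_L\lesssim\min(n,L/s)$ and $r(n)\lesssim\lambda\gamma^2L^2$. Lemma~\ref{embed} now yields $\Phi(Z)\lesssim L/\lambda+\lambda\gamma^2L^3\lesssim\gamma L^2$, which proves (\ref{goal}).

\head{Step 3.} Consider case (ii) and put $D=n^\tau=\sqrt n\,v_n$. Let $\mathcal G$ be the disjoint union of the families
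\[
\mathcal G_0=\{\pm f:f\in\F_0\},\qquad\mathcal G_j=\{\pm(j+1)^2(f-\pi_{j-1}f):f\in\F_j\},\quad1\le j\le J.
\]
For $g\in\mathcal G_j$ put $\mu_g=2^{-j-1}/\#\mathcal G_j$. Then $\sum_g\mu_g\le1$ and $1/\mu_g\lesssim2^{(\nu+1)j}n$. On $\mathcal S$ we have
\begin{equation}\label{links}
nP(g^2)\lesssim(j+1)^44^{-j}D^2,\qquad g\in\mathcal G_j,\quad j\ge1.
\end{equation}
With $\rho=\tau/(\nu+3)$, take
\[
\lambda=\frac LD,\qquad\Phi(z)=\max_w\sum_{g\in\mathcal G}\left(w_g\langle g,z\rangle+D\mu_g^\rho w_g^{1-\rho}\right),
\]
where $w$ ranges over the probability vectors on $\mathcal G$. This function is convex, and $\Phi(0)\le D$ by H\"older's inequality. Since $\sum_j(j+1)^{-2}\le2$,
\begin{equation}\label{dom}
\max_{f\in\F_J}|\langle f,z\rangle|\le2\max_{g\in\mathcal G}\langle g,z\rangle\le2\Phi(z).
\end{equation}
The maximizer $w=w(z)$ is unique and has positive coordinates. It is characterized by the fact that $\langle g,z\rangle+D(1-\rho)(\mu_g/w_g)^\rho$ does not depend on $g$. By the implicit function theorem it is smooth in $z$. Differentiation gives $\nabla\Phi=\sum_gw_gg$ and
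\[
\nabla^2\Phi=\sum_g\omega_ggg^t-\frac{(\sum_g\omega_gg)(\sum_g\omega_gg)^t}{\sum_g\omega_g}\preceq\sum_g\omega_ggg^t,
\]
where, for $g\in\mathcal G_j$,
\begin{equation}\label{omega}
\omega_g=\frac{w_g(w_g/\mu_g)^\rho}{D\rho(1-\rho)}\lesssim\frac{w_g}D\left(2^{(\nu+1)j}nw_g\right)^\rho.
\end{equation}

\head{Step 4.} Call $g\in\mathcal G_j$ \emph{light} if $j\ge1$ and $nw_g\le2^j$, and \emph{heavy} otherwise.

\textbf{(i)} For light $g$, (\ref{omega}) gives $\omega_g\lesssim2^jw_g/D$. Hence $\sum_{\mathrm{light}}\omega_ggg^t$ belongs to the convex hull $\W''$ of $0$ and the matrices $CD^{-1}2^jgg^t$, $g\in\mathcal G_j$, $j\ge1$. The variable $g^tA_tg$ is a sum of independent terms in $[0,4(j+1)^4]$, with mean $g^tB_tg\le ne^{-t}P(g^2)$. By (\ref{mom}) and (\ref{links}),
\begin{equation}\label{light}
\Big\|\sup_{W\in\W''}\tr W(A_t+B_t)\Big\|_L\lesssim\max_{j\le J}\frac{2^j(j+1)^4}D\left(4^{-j}e^{-t}D^2+L\right)\lesssim De^{-t}+1.
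\end{equation}

\textbf{(ii)} For heavy $g$ we have $2^j\le\max(1,nw_g)$. Since $(j+1)^4\lesssim2^{\rho j}$ and $(\nu+3)\rho=\tau$, (\ref{omega}) gives
\[
(j+1)^4\omega_g\lesssim w_g\max(1/n,w_g)^\tau.
\]
Moreover $gg^t\preceq2(j+1)^4(ff^t+f'f'^t)$ for two functions $f,f'\in\F'$. Finally $\nabla\Phi\in2(J+1)^2\conv\F'$ and $\lambda(J+1)^4\le1$.

List the gradient term first. Then list the two terms of each heavy $g$, by decreasing $w_g$. A term in position $l\ge2$ comes from some $g$ with $w_g\le3/l$. Since $\sum_gw_g=1$, the coefficients in positions $l\ge d$ have sum $O(d^{-\tau})$ for all $d\le2n$. Therefore
\[
\lambda\nabla\Phi\nabla\Phi^t+\sum_{\mathrm{heavy}}\omega_ggg^t\preceq C\sum_l\sigma_l^2f_lf_l^t,
\]
where $(\sigma_l)$ is admissible, $f_1\in\conv\F'$ and $f_l\in\F'$ for $l\ge2$. Let $\W'$ be the set of all matrices of the form on the right. The hypothesis of Lemma~\ref{embed} is now satisfied.

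\textbf{(iii)} Let $y\in\mathcal Y^n$ have at most $m'\le n$ nonzero terms $y_i=(\delta_{x_i}-\delta_{x_i'})/\sqrt2$. Keep these terms and add zeros until their number is the least power of two $m\ge\max(m',d_*)$. Let $\mathcal H=\{(\langle f,y_i\rangle)_{i\le m}:f\in\F'\}$. Since $\langle f,y_i\rangle^2\le f(x_i)^2+f(x_i')^2$ for every function $f$, (VC) gives the entropy bound required of $\mathcal H$. By Lemma~\ref{core}, $R(y,\eps)\lesssim m^\tau+L^C$ outside an event of probability $e^{-L^2}$. On that event $R(y,\eps)\lesssim n$, which contributes $O(ne^{-L})=O(1)$ to the norm $\|\cdot\|_L$. Hence $r(m')\lesssim(m')^\tau+L^C$. Jensen's inequality and (\ref{mom}) then give
\begin{equation}\label{heavy}
\|r(m_t)\|_L\lesssim(ne^{-t}+L)^\tau+L^C\lesssim De^{-\tau t}+L^C.
\end{equation}

By Lemma~\ref{embed}, (\ref{light}) and (\ref{heavy}), with probability at least $1-3n^{-\theta}$,
\[
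\Phi(Z)\le D+1+\theta D+C\int_0^T\left(De^{-\tau t}+L^C\right)dt\lesssim D.
\]
In view of (\ref{dom}) this proves (\ref{goal}), and Proposition~\ref{plain} follows. \qed

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}

\head{Example: classes of sets.} By Haussler's bound \cite{Hau}, a class of sets of VC dimension $v$ satisfies (VC) with $\nu_0=2v$. If it is pointwise measurable and $v\ge2$, Theorem~\ref{main} gives the rate $n^{-1/(2v)}$. Half-spaces of $\RR^q$ cut out $O(m^q)$ subsets of $m$ points, so they satisfy (VC) with $\nu_0=2q$ by the packing lemma of \cite[Chapter 5]{Mat}. For $q\ge2$ their rate is thus $n^{-1/(2q)}$. Compared with \cite{Rio,Kol}, there is no logarithmic factor and no condition on $P$.

\head{Example: raked distribution functions.} Let $\F$ consist of the indicators of the orthants $\{x\in\RR^q:x\le t\}$. Sort $2n$ given points along one coordinate. A half-line cuts out a disjoint union of $O(L)$ dyadic blocks of ranks, and each point lies in $O(L)$ such blocks. The corresponding incidence vectors factorize the half-lines with $\gamma\lesssim L$. Tensor products over the coordinates give $\gamma_n(\F)\lesssim L^q$, a bound known from \cite{MNT}. By Theorem~\ref{fact} and Proposition~\ref{limit}, for every law $P$ on $\RR^q$,
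\[
\PP\left(\sup_{\jj\in\J\cup\{\infty\}}\left\|\alpha_n^\jj-\GG_n^\jj\right\|_\F\ge d_0\frac{(\log n)^{q+2}}{\sqrt n}\right)<\frac1{n^\theta},\qquad n\ge n_0.
\]
The empty schedule gives the ordinary empirical distribution function. For $q=1$ the bound is weaker than that of \cite{KMT} by a factor $(\log n)^2$. For $q\ge3$ the earlier rates known to us \cite{Rio,DMR} are slower by a power of $n$.

\end{document}
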